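# Optimal sampling from rough target densities in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For product targets whose marginal potential is perturbed by fractional Brownian motion with Hurst exponent $H$, Vogrinc and Kendall showed that Random walk Metropolis must use proposal variances of order $n^{-1/H}$ in dimension $n$. We ask whether this cost is intrinsic. The target is a standard Normal density on $\mathbb R^n$ perturbed by Lévy's fractional Brownian field, at a sufficiently high temperature that does not depend on $n$. It has no product structure and is nowhere differentiable. Every Metropolis–Hastings chain whose proposal does not depend on the field has relaxation time at least of order $n^{1/H}$, and the Vogrinc–Kendall tuning maximises expected squared jump distance over all such proposals. Nevertheless, for every $H\in(0,1)$, an explicit multiscale algorithm samples the target in total variation from $n\,(\log n)^{O(1)}$ evaluations of the density. No algorithm can do so with $o(n)$ evaluations. The proofs rest on curvature bounds at all scales, which also give a dimension-free logarithmic Sobolev inequality.

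## 1 Introduction

Optimal scaling theory describes how Markov chain Monte Carlo algorithms should be tuned, and how their cost grows with the dimension $n$. For smooth product targets, Random walk Metropolis (RWM) should use proposal variances of order $n^{-1}$ and accept $23.4\%$ of its proposals (Roberts, Gelman and Gilks, 1997). Vogrinc and Kendall (2021) showed that smoothness matters here. If a fractional Brownian path with Hurst exponent $H$ is added to the marginal log-density, then the right variance is of order $n^{-1/H}$, and the optimal acceptance rate depends on $H$. The cost is then an arbitrarily high power of the dimension.

Their discussion raises two questions. The first is whether one can treat a perturbation by a Gaussian process indexed by $\mathbb R^n$. The second is whether some modification of the classical algorithms copes with rough targets. For a product target the second question has a trivial answer, since the coordinates can be sampled one at a time. It becomes a real question only in the setting of the first.

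We answer both questions for the isotropic analogue of their example, at high temperature. Anomalous scaling persists, and no proposal chosen in ignorance of the field can improve on it. However, it is a limitation of these algorithms and not of the sampling problem. Up to logarithmic factors, the number of density evaluations needed by the best algorithm is $n$, whatever the value of $H$.

Plecháč and Simpson (2020) study rough energy landscapes with bounded perturbations in fixed dimension. They suggest building proposals from a smoothed landscape, and leave open how to estimate that landscape in high dimension. Della Noce and Vaes (2026) analyse a derivative-free multiscale approximation of Langevin dynamics, and Power and Vasdekis (2025) survey remedies for roughness. Value-query samplers for Lipschitz perturbations of a Gaussian are given in arXiv:2612.35381; our perturbation is not Lipschitz. For general non-log-concave targets exponentially many queries are needed (He and Zhang, 2025).

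Our target is also a mean-field spin glass, a version of the particle in a random potential of Mézard and Parisi (1991) and Fyodorov and Sommers (2007). For spherical spin glasses, Gheissari and Jagannath (2019) prove a spectral gap at high temperature. Huang, Montanari and Pham (2024) and Huang, Mohanty, Rajaraman and Wu (2024) give polynomial-time samplers in total variation. The last two papers cover an explicit and large range of temperatures, which we do not. All three concern smooth Hamiltonians and use their derivatives. Lee and Wu (2024) sample from the continuous random energy model, where the hierarchy of scales is supplied to the algorithm as a tree. In our problem the scales must be separated using only values of their sum.

The method uses several existing ideas. Integrating out scales to obtain a logarithmic Sobolev inequality is the multiscale Bakry–Émery method of Bauerschmidt and Bodineau (2021). We use it through the Brownian transport map of Mikulincer and Shenfeld (2024). Partition functions are controlled by the martingale interpolation of Comets and Neveu (1995). The outer loop of our algorithm is stochastic localisation (Eldan, 2013; El Alaoui, Montanari and Sellke, 2023). Its inner loop couples replicas to a centre, as in Baldassi et al. (2016), and is related to the proximal sampler (Lee, Shen and Tian, 2021; Chen, Chewi, Salim and Wibisono, 2022).

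We add two ideas. First, an interpolation inequality turns crude bounds on free energies into curvature bounds at every scale. Secondly, about $\sqrt n$ replicas, at inverse temperatures of size about $n^{-1/2}$ and of both signs, implement an accurate low-pass filter without the filtered potential ever being evaluated.

Section 2 states the results and the algorithm. Section 3 contains deterministic facts about Gaussian smoothing, and Section 4 applies them to the random environment. Section 5 proves the two lower bounds on cost. Section 6 analyses the algorithm, and Section 7 discusses what remains open.

## 2 Main results of the paper

Fix $H\in(0,1)$ and $\beta>0$. Let $G$ be a continuous centred Gaussian field on $\mathbb R^n$ with
$$\mathbb E\big[(G(x)-G(y))^2\big]=\beta^2\,n\,\big(|x-y|^2/n\big)^{H}.$$
Up to an additive constant, $G$ is $\beta n^{(1-H)/2}$ times Lévy's fractional Brownian field. A move of size $\sigma$ in every coordinate changes $G$ by an amount with variance $\beta^2n\sigma^{2H}$. This is the same order as in Vogrinc and Kendall (2021). With $\gamma$ the standard Normal law on $\mathbb R^n$, the target is
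$$\pi(dx)=Z^{-1}e^{G(x)}\gamma(dx).$$
There is a constant $\beta_0(H)>0$ such that the four theorems below hold for every fixed $\beta\in(0,\beta_0(H)]$ and all sufficiently large $n$.

For a proposal kernel $q$, let $\mathrm{ESJD}(q)$ be the expectation of $|X_1-X_0|^2$ for the stationary Metropolis–Hastings chain, conditional on $G$. Let $\mathrm{Gap}(q)$ be the spectral gap of that chain. With $\Phi$ the standard Normal distribution function, put $V(\ell)=2\ell^2\Phi(-\ell^H/2)$.

**Theorem 2.1 (Anomalous scaling for all proposals).** *There are events $\Omega_n$, with probability tending to one, such that the following hold.*

1. *For any Markov kernels $q_n$ on $\mathbb R^n$ that do not depend on $G$,*
$$\limsup_{n\to\infty}\ \frac{(\beta^2n)^{1/H}}{n}\,\mathbb E\big[\mathrm{ESJD}(q_n);\Omega_n\big]\le\max_{\ell>0}V(\ell).$$
*Moreover $n^{1/H}\,\mathrm{Gap}(q_n)$ is bounded in probability.*
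2. *For RWM with proposal variance $\ell^2(\beta^2n)^{-1/H}$, the expression under the limsup converges to $V(\ell)$. The mean acceptance rate converges to $2\Phi(-\ell^H/2)$.*

Up to a change of scale, $V$ is the function optimised by Vogrinc and Kendall. Their acceptance rates, such as $7\%$ for $H=\frac12$, are therefore optimal here. The comparison class includes coordinatewise updates, heavy-tailed increments, independence samplers, and Langevin proposals built from the Gaussian part of the target.

The slow mixing is not caused by bottlenecks. We say that $\nu$ satisfies $\mathrm{LSI}(\kappa)$ if $\mathrm{Ent}_\nu(f^2)\le2\kappa\int|\nabla f|^2d\nu$ for all smooth $f$.

**Theorem 2.2 (Logarithmic Sobolev inequality).** *There is $c>0$ such that the following holds with probability at least $1-e^{-cn}$. Some probability measure $\hat\pi$ is proportional to $\pi$ on $\{|x|\le5\sqrt n\}$, satisfies $\|\hat\pi-\pi\|_{TV}\le e^{-cn}$, and satisfies $\mathrm{LSI}(8)$.*

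We now describe the algorithm. Given an accuracy $\delta\in[1/n,1]$, put
$$r=\lceil(\log n)^2\rceil,\qquad D=r^3,\qquad J=\lceil40H^{-1}\log_2n\rceil,\qquad M=\lceil r^{11}\sqrt n/\delta\rceil .$$
Let $F(u)=\sum_{i=1}^Da_iu^i$ be the explicit polynomial of Lemma A.2, and put $w_i=a_i/M$.

> **Subroutine $\mathrm{Draw}(x,\tau,w)$.** Draw $z_0,\dots,z_r$ independently from $N(x,\tau I_n)$. For $l=1,\dots,r$ in turn, accept $z_l$ with probability $1\wedge\exp\{w(G(z_l)-G(z_0))-2\}$. Return the first accepted point, or $z_0$ if there is none.
>
> **Replica sampler.** Start with $y=0$. For $t=1,\frac12,\dots,2^{1-2J}$, perform the following *stage*.
>
> 1. Put $s=t/r^4$ and $h^{-1}=t^{-1}+M\sum_{i=1}^D(is)^{-1}$. Draw $x\sim N(y,tI_n)$.
> 2. Repeat $T=\lceil rt/h\rceil$ times. For $i\le D$ and $k\le M$, set $z_{ik}=\mathrm{Draw}(x,is,w_i)$. Then redraw $x\sim N(\bar z,hI_n)$, where $\bar z=h\big(y/t+\sum_{i,k}z_{ik}/(is)\big)$.
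> 3. Replace $y$ by a draw from $N\big(\frac12(x+y),\frac t4I_n\big)$.
>
> Finally, output a draw from $N(y,2^{-2J}I_n)$.

The algorithm uses only differences of values of $G$. It does not use $\beta$, and it uses $H$ only to set the number of stages.

**Theorem 2.3 (Sampling with nearly linearly many evaluations).** *The replica sampler makes at most $\delta^{-2}n(\log n)^{66}$ evaluations of $G$. There is $c>0$ such that, with probability at least $1-e^{-cn}$ over $G$, the law of its output is within $\delta$ of $\pi$ in total variation.*

**Theorem 2.4 (Linearly many evaluations are necessary).** *There is $c=c(H,\beta)>0$ with the following property. If a randomised algorithm evaluates $G$ at no more than $cn$ adaptively chosen points, and $\mu_G$ is the law of its output given $G$, then $\mathbb E\|\mu_G-\pi\|_{TV}\ge1-e^{-cn}$.*

The proofs of Theorems 2.2 and 2.3 use only an upper bound on the spectral measure of $G$. They therefore cover any field with stationary increments, isotropic or not, whose spectral measure is dominated by that of $G$. No attempt has been made to optimise the power of $\log n$.

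## 3 Generalities concerning Gaussian smoothing

Constants $C,c>0$ depend only on $H$ unless stated otherwise, and $n$ is large in terms of $H$ and $\beta$. A quantity is *negligible* if it is $O(n^{-k})$ for every $k$. Put $K_\rho=\{|x|\le\rho\sqrt n\}$ and
$$s_j=2^{-j},\qquad b_j=\beta^{1/2}2^{-jH/4},\qquad\theta(u)=e^{-(u\wedge n)/100}.$$
Let $\|f\|_k$ be the supremum of $|\partial_{v_1}\cdots\partial_{v_k}f(x)|$ over points $x$ and unit vectors $v_i$. Thus $\|f\|_0$ is the supremum norm.

Write $\gamma_{y,t}=N(y,tI_n)$ and $P_tf(y)=\int f\,d\gamma_{y,t}$. For bounded $\psi$, define
$$W_t\psi=\log P_te^{\psi},\qquad\gamma^\psi_{y,t}(dx)=e^{\psi(x)-W_t\psi(y)}\gamma_{y,t}(dx).$$
The maps $W_t$ form a semigroup, and $\|W_t\psi-W_t\varphi\|_0\le\|\psi-\varphi\|_0$.

We use three standard facts:

- Gaussian measures satisfy the logarithmic Sobolev inequality (Gross, 1975). In particular $\gamma_{y,t}$ satisfies $\mathrm{LSI}(t)$, and Wiener measure satisfies $\mathrm{LSI}(1)$ for the Cameron–Martin norm.
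- Multiplying a density by $e^g$ multiplies its LSI constant by at most $e^{2\|g\|_0}$ (Holley and Stroock, 1987).
- The probability that $\chi_n^2/n$ lies beyond $a$, on the side away from $1$, is at most $(ae^{1-a})^{n/2}$.

**Lemma 3.1.** *Let $\psi$ be smooth with compact support, and write $W_t=W_t\psi$.*

*(a) $\|W_t\|_1\le\|\psi\|_1$, and $\|W_t\|_3\le\|\psi\|_3\exp\big(3\int_0^t\|W_u\|_2\,du\big)$.*

*(b) If $t\|\psi\|_2\le\frac12$, then $\|W_t\|_2\le2\|\psi\|_2$ and $\|W_t-P_t\psi\|_1\le2t\|\psi\|_1\|\psi\|_2$.*

*(c) If $\int_0^t\|W_u\|_2\,du\le1$, then $\gamma^\psi_{y,t}$ satisfies $\mathrm{LSI}(e^2t)$ for every $y$.*

*Proof.* We have $\partial_tW=\frac12\Delta W+\frac12|\nabla W|^2$, and all spatial derivatives of $W$ are bounded. Put $\mathcal L=\partial_t-\frac12\Delta-\nabla W\cdot\nabla$. For unit vectors $a,b,e$,
$$\mathcal L\,\partial_aW=0,\qquad\mathcal L\,\partial_{ab}W=\langle\nabla\partial_aW,\nabla\partial_bW\rangle,$$
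and $\mathcal L\,\partial_{abe}W$ is a sum of three terms of the form $\langle\nabla\partial_aW,\nabla\partial_{be}W\rangle$. The maximum principle gives $\|W_t\|_1\le\|\psi\|_1$, together with
$$\|W_t\|_2\le\|\psi\|_2+\int_0^t\|W_u\|_2^2\,du,\qquad\|W_t\|_3\le\|\psi\|_3+3\int_0^t\|W_u\|_2\|W_u\|_3\,du .$$
These imply (a) and the first bound in (b). The second follows by differentiating $W_t-P_t\psi=\frac12\int_0^tP_{t-u}|\nabla W_u|^2du$.

For (c), let $dY_u=\nabla W_{t-u}(Y_u)\,du+dB_u$ with $Y_0=y$. This is a Doob transform of Brownian motion, and $Y_t\sim\gamma^\psi_{y,t}$. By Gronwall's inequality, shifting $B$ by a Cameron–Martin path of norm $\varepsilon$ moves $Y_t$ by at most $e\sqrt t\,\varepsilon$. Now apply the inequality for Wiener measure. ∎

The next lemma is the source of all our curvature bounds. Its hypothesis on the smoothed potentials involves no derivatives. We write $\psi_{\le j}=\psi_0+\dots+\psi_j$, and similarly $\psi_{<j}$.

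**Lemma 3.2.** *Let $\psi_0,\dots,\psi_J$ be smooth with compact support. Suppose that, for all $j\le J$ and $t\in(0,1]$,*
$$\|\psi_j\|_3\le C_0\,b_jn(ns_j)^{-3/2},\qquad\|W_t\psi_{\le j}-W_t\psi_{<j}\|_0\le C_0\,b_jn\,\theta(t/s_j).$$
*If $\beta$ is small in terms of $C_0$ and $H$, then $\psi=\psi_{\le J}$ satisfies*
$$\int_0^1\|W_t\psi\|_2\,dt\le1,\qquad\sup_{t\le1}\ t\,\|W_t\psi\|_2\le1 .$$

*Proof.* Let $\tau$ be the largest $t\le1$ such that $\int_0^t\|W_u\psi_{\le j}\|_2\,du\le1$ for all $j\le J$. Summing a geometric series gives $\|\psi_{\le j}\|_3\le2C_0b_js_j^{-3/2}n^{-1/2}$.

Let $t\le\tau$. By Lemma 3.1(a), the function $f=W_t\psi_{\le j}-W_t\psi_{<j}$ satisfies $\|f\|_3\le4e^3C_0b_js_j^{-3/2}n^{-1/2}$. The powers of $n$ cancel in the interpolation inequality of Lemma A.1:
$$\|f\|_2\le5\|f\|_0^{1/3}\|f\|_3^{2/3}\le CC_0\,\frac{b_j}{s_j}\,\theta(t/s_j)^{1/3}.$$
Since $1/s_J$ is polynomial in $n$, both $\int_0^1s_j^{-1}\theta(t/s_j)^{1/3}dt$ and $\sup_{t\le1}(t/s_j)\theta(t/s_j)^{1/3}$ are bounded by a constant. Summing over scales, for every $j\le J$,
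$$\int_0^\tau\|W_t\psi_{\le j}\|_2\,dt+\sup_{t\le\tau}t\|W_t\psi_{\le j}\|_2\le CC_0\sum_ib_i\le CC_0\beta^{1/2}.$$
For small $\beta$ this is less than $1$, so $\tau=1$ by continuity. ∎

We also need the rate of convergence of a two-block Gibbs sampler.

**Lemma 3.3.** *Let $\nu$ satisfy $\mathrm{LSI}(\kappa)$. Let $Q(x,dz)=e^{\langle x,\zeta(z)\rangle-\Lambda(x)}\lambda(dz)$ be a Markov kernel with $\nabla^2\Lambda\le LI_n$. Let $\mathcal P$ be the kernel that draws $z\sim Q(x,\cdot)$ and then redraws $x$ from its conditional law given $z$ under $\nu(dx)Q(x,dz)$. If $d\mu/d\nu$ is bounded, then*
$$\mathrm{KL}(\mu\mathcal P\,\|\,\nu)\le\frac{\kappa L}{1+\kappa L}\,\mathrm{KL}(\mu\,\|\,\nu).$$

*Proof.* Put $g=d(\mu Q)/d(\nu Q)$, so that $d(\mu\mathcal P)/d\nu=Qg$. We have $\nabla Qg(x)=\int g\,(\zeta-\nabla\Lambda(x))\,Q(x,dz)$. Under $Q(x,\cdot)$, the log-Laplace transform of $\zeta-\nabla\Lambda(x)$ at $v$ is at most $L|v|^2/2$. The variational formula for entropy therefore gives
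$$|\nabla Qg(x)|^2\le2L\,Qg(x)\,\mathrm{Ent}_{Q(x,\cdot)}(g).$$
Hence
$$\mathrm{Ent}_\nu(Qg)\le\frac\kappa2\int\frac{|\nabla Qg|^2}{Qg}\,d\nu\le\kappa L\int\mathrm{Ent}_{Q(x,\cdot)}(g)\,\nu(dx)=\kappa L\big(\mathrm{Ent}_{\nu Q}(g)-\mathrm{Ent}_\nu(Qg)\big).$$
Rearrange, and use $\mathrm{Ent}_{\nu Q}(g)=\mathrm{KL}(\mu Q\|\nu Q)\le\mathrm{KL}(\mu\|\nu)$. ∎

## 4 Curvature bounds in a rough random environment

Define $\kappa_H$ by $2\kappa_H\int_0^\infty(1-e^{-1/(2u)})u^{H-1}du=1$. Put $I_0=[1,\infty)$ and $I_j=[s_j,2s_j)$ for $j\ge1$. Consider the measures
$$S_j=\kappa_H\beta^2n\int_{I_j}\gamma_{0,1/(nu)}\,u^{H-1}\,du$$
on frequency space. By scaling,
$$2\sum_j\int(1-\cos\langle\xi,x\rangle)\,S_j(d\xi)=\beta^2n(|x|^2/n)^H .$$
We may therefore take $G=\sum_{j\ge0}G_j$, where the $G_j$ are independent smooth centred Gaussian fields with spectral measures $S_j$. The field $G_0$ has stationary increments and vanishes at $0$. For $j\ge1$ the field $G_j$ is stationary, with variance $v_j\le C\beta^2ns_j^H$, and
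$$0\le\mathrm{Cov}(G_j(x),G_j(x'))\le v_j\,e^{-|x-x'|^2/(4ns_j)}.\tag{4.1}$$

Call a family $(\Gamma_j)_{j\ge0}$ *admissible* if it is defined in the same way from spectral measures $m^2S_j$, where $m$ is an even function with $|m|\le1$. Put $A_0=\{|\xi|^2\le2\}$, and $A_j=\{\frac1{4s_j}\le|\xi|^2\le\frac2{s_j}\}$ for $j\ge1$. For $u\in I_j$ we have $\gamma_{0,1/(nu)}(A_j^c)\le e^{-cn}$.

**Lemma 4.1.** *Let $(\Gamma_j)$ be admissible. Fix $j$, and suppose that $|m|\le\eta\le1$ on $A_j$. With probability at least $1-e^{-n(j+1)}$, for $0\le k\le3$ and all unit vectors $e_i$,*
$$\sup_{K_6}|\partial_{e_1}\cdots\partial_{e_k}\Gamma_j|\le C(\eta+e^{-cn})\,b_jn(ns_j)^{-k/2},$$
*and $|\Gamma_j(x)|\le Cb_j(n+|x|^2)$ for all $x\in\mathbb R^n$.*

*Proof.* Exclude for now the case $j=k=0$. For $k\le4$, split the spectral integral at $A_j$ and use the Cauchy–Schwarz inequality on $A_j^c$. This shows that $\partial_{e_1}\cdots\partial_{e_k}\Gamma_j(x)$ has standard deviation at most
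$$\sigma_k=C(\eta+e^{-cn})\,\beta s_j^{H/2}\sqrt n\,(ns_j)^{-k/2}.$$
For $k\le3$, regard this derivative as a process indexed by $K_\rho\times(S^{n-1})^k$, where $\rho\ge1$. Its canonical metric is at most $C\sigma_k\big(|x-x'|/\sqrt{ns_j}+\sum_i|e_i-e_i'|\big)$. Its covering number at radius $\varepsilon\sigma_k$ is thus at most $(C\rho/(\varepsilon\sqrt{s_j}))^{4n}$.

Dudley's entropy bound and Gaussian concentration (Ledoux and Talagrand, 1991) bound the supremum of its modulus by $C\sigma_k\sqrt{n(j+1+\log\rho)}$, except with probability $e^{-2n(j+1+\log\rho)}$. Now use $\beta s_j^{H/2}\sqrt{j+1}\le Cb_j$. Take $\rho=6$ for the first claim, and a union over dyadic $\rho$ for the second. For $j=k=0$, integrate the bound for $k=1$ from the origin. ∎

Fix a smooth function $\chi:\mathbb R^n\to[0,1]$ that equals $1$ on $K_5$, vanishes off $K_6$, and has $\|\chi\|_k\le Cn^{-k/2}$ for $k\le3$. The *localised potential* of an admissible family is $\psi=\psi_{\le J}$, where
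$$\psi_0=\chi\Gamma_0,\qquad\psi_j=\chi\Gamma_j-\tfrac12\chi^2\,\mathrm{Var}\,\Gamma_j(0)\quad(j\ge1).$$
On $K_5$ it differs from $\Gamma_{\le J}$ by a constant.

**Proposition 4.2.** *Let $\beta\le\beta_0(H)$, and let $(\Gamma_j)$ be admissible. With probability at least $1-e^{-cn}$, the following hold for all $j\le J$ and $t\in(0,1]$.*

*(a) $\|\psi_j\|_k\le Cb_jn(ns_j)^{-k/2}$ for $k\le3$, and $\sum_i\|\psi_i\|_0\le n/100$.*

*(b) $\|W_t\psi_{\le j}-W_t\psi_{<j}\|_0\le Cb_jn\,\theta(t/s_j)$.*

*(c) $t\|W_t\psi\|_2\le1$, and $\gamma^\psi_{y,t}$ satisfies $\mathrm{LSI}(e^2t)$ for every $y$.*

*Proof.* Part (a) follows from Lemma 4.1 when $\beta_0$ is small. Part (c) follows from (a), (b) and Lemmas 3.2 and 3.1(c).

For $t\le s_j$, part (b) follows from (a). The left side of (b) is non-increasing in $t$. It therefore suffices to prove the bound $Cb_jne^{-u/50}$, where $u=(t/s_j)\wedge n$, for $j\ge1$ and dyadic $t\in[s_j,1]$. There are $O(J^2)$ such pairs $(j,t)$. Fix one, and write $f=W_t\psi_{\le j}-W_t\psi_{<j}$.

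*Step 1: a fixed point $y$.* Condition on $\Gamma_0,\dots,\Gamma_{j-1}$, assumed to satisfy the bounds of Lemma 4.1. Let $(\Gamma^\lambda)_{0\le\lambda\le1}$ be a Brownian motion in $C(K_6)$ with $\Gamma^1=\Gamma_j$. Let $\tau$ be the first time that $\sup_{K_6}|\Gamma^\lambda|$ exceeds the bound $Cb_jn$ of Lemma 4.1. Lévy's maximal inequality gives $\mathbb P(\tau<1)\le2e^{-n}$. Note that $\tau$ does not depend on $y$.

Put $\psi^\lambda=\psi_{<j}+\chi\Gamma^\lambda-\frac\lambda2\chi^2\,\mathrm{Var}\,\Gamma_j(0)$ and $\mu_\lambda=\gamma_{y,t}^{\psi^\lambda}$. Then $P_te^{\psi^\lambda}(y)$ is a positive martingale in $\lambda$. By Itô's formula, $f(y)=L_1-\frac12\langle L\rangle_1$ for a continuous local martingale $L$ with $L_0=0$ and
$$\frac{d\langle L\rangle_\lambda}{d\lambda}=\int\Big|\int e^{i\langle\xi,x\rangle}\chi(x)\,\mu_\lambda(dx)\Big|^2m(\xi)^2S_j(d\xi)\le v_j\iint e^{-|x-x'|^2/(4ns_j)}\mu_\lambda(dx)\mu_\lambda(dx').$$
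The inequality uses $m^2\le1$ and (4.1).

Before time $\tau$ we have $\|\psi^\lambda\|_0\le n/100$, provided $\beta_0$ is small. Hence $\mu_\lambda\le e^{n/50}\gamma_{y,t}$, and
$$\mu_\lambda^{\otimes2}\big(|x-x'|^2\le nt/5\big)\le e^{n/25}\,\mathbb P(\chi_n^2\le n/10)\le e^{-n/2}.$$
It follows that $\langle L\rangle_{\tau\wedge1}\le q:=C\beta^2ns_j^He^{-u/20}$. The exponential martingale inequality now gives, for every $p>0$,
$$\mathbb P\big(|f(y)|>q/2+\sqrt{2qp},\ \tau\ge1\big)\le2e^{-p}.\tag{4.2}$$

*Step 2: all points.* Suppose that $\|\varphi\|_0\le n/100$. Then $\mathrm{KL}(\gamma^\varphi_{y,t}\|\gamma_{y,t})\le n/50$, and the variational formula for entropy gives
$$|\nabla W_t\varphi(y)|=\frac1t\Big|\int(x-y)\,\gamma^\varphi_{y,t}(dx)\Big|\le\tfrac15\sqrt{n/t}.$$
So $\|f\|_1\le\sqrt{n/t}$.

Take a net of $K_9$ with mesh $b_je^{-u}\sqrt{nt}$ and at most $\exp\{Cn(j+u+\log(1/\beta))\}$ points. Apply (4.2) at each point, with $p$ a large multiple of $n(j+u+\log(1/\beta))$. Except with probability $e^{-cn}$,
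$$\sup_{K_9}|f|\le C\beta ns_j^{H/2}e^{-u/40}\sqrt{j+u+\log(1/\beta)}+b_jne^{-u}\le Cb_jne^{-u/50}.$$
For $y\notin K_9$ we have $\gamma_{y,t}(K_6)\le e^{-2n}$. Both potentials vanish off $K_6$, so $|f(y)|\le2e^{-n}$. This is smaller than $b_jne^{-u/50}$ for large $n$. ∎

Part (b) says that fine scales are invisible after smoothing. Define
$$j(t)=J\wedge\min\{j:s_j\le t/r\}.$$
Then $s_{j(t)}\ge t/(2r)$, while $s_l\le t/(2r)$ for $j(t)<l\le J$. Summing (b) over these $l$ shows that
$$\|W_\tau\psi-W_\tau\psi_{\le j(t)}\|_0\ \text{ is negligible whenever }t\le\tau\le1.\tag{4.3}$$

From now on $\psi$ is the localised potential of $(G_j)$. Let $\Omega_n$ be the event on which Proposition 4.2 holds for this family and Lemma 4.1 holds for every $G_j$, with $\eta=1$. For small $\beta_0$, on $\Omega_n$,
$$\sum_j|G_j(x)|\le\frac{n+|x|^2}{100},\qquad\sum_{j>J}\sup_{K_6}|G_j|\le n^{-8}.\tag{4.4}$$

Put $Z_j=\int e^{G_{\le j}}d\gamma$. Jensen's inequality gives $Z,Z_j\ge e^{-n/50}$. A Chernoff bound then gives
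$$\int_{K_2^c}(1+|x|^2)\,\mu(dx)\le e^{-cn}\tag{4.5}$$
when $\mu$ is $\pi$, $Z_j^{-1}e^{G_{\le j}}\gamma$ or $\gamma_{0,1}^{\psi_{\le j}}$. Comparing densities on $K_2$, we obtain $\|\pi-\gamma_{0,1}^\psi\|_{TV}=O(n^{-8})$ and, for $j\le J$,
$$\log Z-\log Z_j-\tfrac12\sum_{i>j}v_i=W_1\psi(0)-W_1\psi_{\le j}(0)+O(n^{-8}).\tag{4.6}$$

*Proof of Theorem 2.2.* On $\Omega_n$, take $\hat\pi\propto\exp(\psi+\chi\sum_{j>J}G_j)\,\gamma$. It is proportional to $\pi$ on $K_5$, and by (4.5) both measures give $K_5^c$ exponentially small mass. By Proposition 4.2(c), (4.4) and the Holley–Stroock bound, $\hat\pi$ satisfies the LSI with constant $e^2\exp(2n^{-8})\le8$. ∎

## 5 Application to Metropolis–Hastings algorithms and to oracle bounds

For a given level $j$, write $G^c=G_{\le j}$ and $G^f=G-G^c$ for the coarse and fine parts of the field. Put $v=\sum_{i>j}v_i$ and $\pi^c=Z_j^{-1}e^{G^c}\gamma$.

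*Proof of Theorem 2.1.* Take $j=j(1)$, so that $s_j$ is of order $1/r$. Put $U=G^f-v/2$ and $N=\int e^Ud\pi^c$. Then $\pi=N^{-1}e^U\pi^c$ and $\mathbb EN=1$. By (4.3) and (4.6), $N=1+O(n^{-8})$ on $\Omega_n$.

When $|x-y|^2=n\rho$, the variance of $U(x)-U(y)$ is
$$\Delta(\rho)=2\kappa_H\beta^2n\int_0^{s_j}(1-e^{-\rho/(2u)})u^{H-1}du .$$
This is increasing in $\rho$, and $0\le\beta^2n\rho^H-\Delta(\rho)\le C\beta^2n\rho\,r^{1-H}$. Therefore
$$\Delta(\rho)=(1+o(1))\,\beta^2n\rho^H\quad\text{uniformly for }\rho\le r^{-2}.\tag{5.1}$$

The accepted moves of the stationary chain are described by the measure $\pi(dx)q(x,dy)\wedge\pi(dy)q(y,dx)$ (Tierney, 1998). Let $\alpha$ and $\alpha'$ be the densities of $\pi^c(dx)q(x,dy)$ and $\pi^c(dy)q(y,dx)$ with respect to their sum. The accepted moves then have density $N^{-1}(\alpha e^{U(x)}\wedge\alpha'e^{U(y)})$.

Condition on $G^c$. The function
$$g(\alpha,\alpha')=\mathbb E[\alpha e^{U(x)}\wedge\alpha'e^{U(y)}]$$
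is concave, homogeneous and symmetric. Hence $g(\alpha,\alpha')\le\frac12(\alpha+\alpha')g(1,1)$. A Gaussian change of measure gives
$$g(1,1)=2\,\mathbb E[e^{U(x)};U(x)<U(y)]=2\Phi\big(-\tfrac12\sqrt{\Delta(\rho)}\big).$$

On $\Omega_n$, moves with an endpoint outside $K_2$ contribute at most $8e^{-cn}$ to the ESJD, by stationarity and (4.5). All other moves have $\rho\le16$. Thus, uniformly in $q$,
$$\mathbb E[\mathrm{ESJD}(q);\Omega_n]\le(1+o(1))\sup_{\rho\le16}\,2n\rho\,\Phi\big(-\tfrac12\sqrt{\Delta(\rho)}\big)+8e^{-cn}.$$
For $\rho\ge r^{-2}$ the quantity in the supremum is negligible, by (5.1) and monotonicity. For $\rho\le r^{-2}$, substitute $\rho=\ell^2(\beta^2n)^{-1/H}$ and use (5.1). This proves the bound on the ESJD.

By (4.4), on $\Omega_n$ the Lebesgue density of $\pi$ is at most $e^{3n/100}$ times the maximum of the standard Normal density. So every ball of radius $\sqrt n/10$ has mass at most $\frac12$, and $\sum_i\mathrm{Var}_\pi(x_i)\ge n/200$. Using the coordinates as test functions gives $\mathrm{Gap}(q)\le100\,\mathrm{ESJD}(q)/n$. Markov's inequality completes the proof of part 1.

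For part 2, let $\sigma^2=\ell^2(\beta^2n)^{-1/H}$, $x\sim\pi^c$ and $y=x+\sigma\zeta$, with $\zeta\sim\gamma$. On $\Omega_n$, the log-density of $\pi^c$ has gradient at most $C\sqrt{nr}$ and Hessian norm at most $Cr$ on $K_6$. Since $H<1$, we have $\sigma^2nr\to0$. Taylor's theorem and (4.5) then show that $\pi^c(y)/\pi^c(x)\to1$ in probability. Also $\Delta(|x-y|^2/n)\to\ell^{2H}$ in probability. The function $g(1,\cdot)$ is bounded by $1$ and is $1$-Lipschitz, so
$$\frac{\mathbb E[N\cdot\mathrm{ESJD}]}{n\sigma^2}=\mathbb E\Big[\frac{|\zeta|^2}n\,g\Big(1,\frac{\pi^c(y)}{\pi^c(x)}\Big)\Big]\longrightarrow2\Phi(-\ell^H/2).$$
Finally $\mathrm{ESJD}\le n\sigma^2$, and $\mathbb E[N;\Omega_n^c]=1-\mathbb E[N;\Omega_n]\to0$. This gives the limit $V(\ell)$. Omitting the factor $|\zeta|^2/n$ gives the acceptance rate. ∎

The proof conditions on $G^c$. Part 1 therefore also holds for proposals that use exact knowledge of this smooth approximation to the landscape.

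*Proof of Theorem 2.4.* Here constants may depend on $\beta$. Take $j$ to be a large constant, so that $v=\kappa_H\beta^2n2^{-jH}/H$ is of order $n$. By Proposition 4.2(b), on $\Omega_n$ the right side of (4.6) has modulus at most $Cne^{-2^j/100}+o(1)$. This is at most $v/8$ if $j$ is large enough. Hence, on $\Omega_n$,
$$\pi(G^f\le v/4)\le e^{v/4}Z_j/Z\le e^{-v/8}.$$

Now condition on $G^c$ and on the internal randomness of the algorithm. Let $x_1,\dots,x_k$ be the queries, and let $x_{k+1}$ be the output. Write $G^f(x)=\mathcal W(e_x)$, where $\mathcal W$ is an isonormal Gaussian process and $\|e_x\|^2=v$. Apply the Gram–Schmidt procedure to $e_{x_1},\dots,e_{x_{k+1}}$. Whenever one of these vectors lies in the span of the directions already used, insert a new orthogonal direction.

Each direction is determined by the values of $\mathcal W$ on the preceding ones. The values $\zeta_1,\dots,\zeta_{k+1}$ of $\mathcal W$ on these directions are therefore independent standard Normal variables. By the Cauchy–Schwarz inequality, $G^f(x_{k+1})^2\le v\sum_i\zeta_i^2$. If $k+1\le v/32$, then
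$$\mathbb P\big(G^f(x_{k+1})>v/4\big)\le\mathbb P(\chi^2_{k+1}>v/16)\le e^{-cn}.$$
So the set $\{G^f>v/4\}$ separates $\pi$ from $\mu_G$, as required. ∎

## 6 Application to the replica sampler

Consider the stage at scale $t$, with $s=t/r^4$. Note that $n^{-C}\le s\le Ds\le1$. Define the filter
$$\mathcal F=\sum_{i=1}^Da_iP_{is}.$$
Its Fourier multiplier $F(e^{-s|\xi|^2/2})$ takes values in $[0,1]$. The family $(\mathcal FG_j)$ is therefore admissible, once $\mathcal FG_0$ is normalised to vanish at the origin. Let $\tilde\psi$ be its localised potential. For $|w|\le1$, let $\psi^{w}$ be the localised potential of $(wG_j)$.

We work on the intersection of $\Omega_n$ with the following events:

- Proposition 4.2 holds for $(\mathcal FG_j)$ at every stage, and for $(wG_j)$ whenever $w\in\{w_i,\pm rw_i\}$.
- At every stage and for every $j\le J$, Lemma 4.1 holds for $\mathcal FG_j$ and for $G_j-\mathcal FG_j$, with the smallest permitted $\eta$.

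There are polylogarithmically many of these events, so the intersection has probability at least $1-e^{-cn}$. The rest of the argument is deterministic in $G$.

Since $|w_i|\le2/M$, Lemma 4.1 for $(G_j)$ gives, with $j=j(s)$,
$$\|\chi G_{\le j}\|_1\le C\sqrt{nr/s},\qquad\|\psi^{w_i}_{\le j}\|_1\le\frac CM\sqrt{nr/s},\qquad\|\psi^{w_i}_{\le j}\|_2\le\frac{Cr}{Ms}.\tag{6.1}$$

The first lemma shows that filtering does not change what is seen at scale $t/2$.

**Lemma 6.1.** *The quantity $\|W_{t/2}\tilde\psi-W_{t/2}\psi\|_0$ is negligible.*

*Proof.* Put $j=j(t/2)$. For $l\le j$ and $\xi\in A_l$ we have $|\xi|^2\le8r/t$. Hence $1-e^{-s|\xi|^2/2}\le4r^{-3}\le1/(4r)$. By Lemma A.2, the multiplier of $\mathcal F$ is within $2^{-r}$ of $1$ on $A_l$. Lemma 4.1 then shows that $G_l-\mathcal FG_l$ is negligible on $K_6$. For $l\ge1$, the difference between the variances of $G_l$ and $\mathcal FG_l$ is negligible too. So $\|\tilde\psi_{\le j}-\psi_{\le j}\|_0$ is negligible. Now apply (4.3) to both potentials. ∎

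The second lemma shows that the replicas exert nearly the same force on their centre as the filtered potential does.

**Lemma 6.2.** *Put $R=M\sum_{i=1}^DW_{is}\psi^{w_i}-\tilde\psi$. Then $\|R\|_1\le n^C$, and*
$$|\nabla R|^2\le\frac{Cr^{15}n}{sM^2}\quad\text{on }K_2.$$

*Proof.* The global bound follows from Lemma 3.1(a) and Proposition 4.2(a). Put $j=j(s)$ and $\varphi_i=\psi^{w_i}_{\le j}$. Write $R=R_1+R_2$, where
$$R_1=M\sum_i(W_{is}\varphi_i-P_{is}\varphi_i).$$
By (6.1), $is\|\varphi_i\|_2\le Cr^4/M\le\frac12$. So Lemma 3.1(b) applies, and gives
$$\|R_1\|_1\le MD\cdot2Ds\cdot\frac CM\sqrt{\frac{nr}s}\cdot\frac{Cr}{Ms}\le\frac{Cr^{15/2}}M\sqrt{\frac ns}.$$

We claim that $R_2$ is constant on $K_3$, up to a negligible error. By (4.3), $R_2$ differs negligibly from $M\sum_iP_{is}\varphi_i-\tilde\psi$. For $x\in K_3$, the measure $\gamma_{x,is}$ gives $K_5^c$ exponentially small mass. Hence, by (4.4), $M\sum_iP_{is}\varphi_i$ equals $\mathcal FG_{\le j}$ on $K_3$, up to a constant and a negligible error. On the same set, $\tilde\psi$ equals $\mathcal FG_{\le J}$ up to a constant.

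It remains to consider $\mathcal FG_l$ for $j<l\le J$. On $A_l$ we have $s|\xi|^2/2\ge r/4$, so the multiplier is at most $2De^{-r/4}$. By Lemma 4.1, $\mathcal FG_l$ is negligible on $K_6$. This proves the claim.

Finally, $\|R_2\|_2\le n^C$ by Proposition 4.2 and Lemma 3.1(b). If $R_2$ has oscillation at most $\varepsilon\le1$ on $K_3$, then a difference quotient with step $\sqrt\varepsilon$ gives $|\nabla R_2|\le\sqrt\varepsilon\,(1+\|R_2\|_2)$ on $K_2$. So $\nabla R_2$ is negligible on $K_2$. ∎

The third lemma shows that each replica is cheap to draw.

**Lemma 6.3.** *Let $x\in K_2$, $\tau=is$ and $w=w_i$. The output of $\mathrm{Draw}(x,\tau,w)$ is within $O(rn^{-8})$ of $\gamma^{\psi^w}_{x,\tau}$ in total variation.*

*Proof.* Put $j=j(s)$ and $g=\chi G_{\le J}-P_\tau(\chi G_{\le j})(x)$. Let $w'=\pm rw$. Since $w'^2\sum_lv_l\le Cr^2n/M^2=o(1)$, the variance terms in $\psi^{w'}$ are $o(1)$. By (4.3), Gaussian concentration for Lipschitz functions, and (6.1),
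$$\log\int e^{w'g}\,d\gamma_{x,\tau}\le\tfrac12\tau w'^2\|\chi G_{\le j}\|_1^2+o(1)\le\frac{Cr^6n}{M^2}+o(1)=o(1).$$
Thus $\int e^{r|wg|}d\gamma_{x,\tau}\le3$. The density of $\gamma^{\psi^w}_{x,\tau}$ relative to $\gamma_{x,\tau}$ is proportional to $e^{wg+o(1)}$. It follows that the set
$$E=K_5\cap\{|wg|\le1\}$$
has negligible complement under both measures.

Except with negligible probability, all of $z_0,\dots,z_r$ lie in $E$. On that event, replacing $G$ by $G_{\le J}$ changes each acceptance probability by $O(n^{-8})$, by (4.4). After this replacement, the acceptance probability is $\exp\{wg(z_l)-wg(z_0)-2\}$. It lies in $[e^{-4},1]$, and as a function of $z_l$ it is proportional to $e^{\psi^w(z_l)}$.

The subroutine is then exact rejection sampling from $\gamma^{\psi^w}_{x,\tau}$ conditioned on $E$. It fails with probability at most $(1-e^{-4})^r$, which is negligible. ∎

*Proof of Theorem 2.3.* We have $t/h=1+Mr^4\sum_{i\le D}i^{-1}$, so $T\le Mr^6$. The number of evaluations is at most
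$$2J\cdot T\cdot DM\cdot(r+1)\le Cr^{65/2}n/\delta^2\le\delta^{-2}n(\log n)^{66}\le n^4 .$$

*Step 1: the exact stages.* Define the kernel $\mathcal K_t(y,\cdot)=\gamma_{y,t/2}^{W_{t/2}\psi}$. Start at $0$ and apply $\mathcal K_1,\mathcal K_{1/2},\dots$ in turn. By the semigroup property, the input $y$ to the stage at scale $t$ has law $\gamma^{W_t\psi}_{0,1-t}$. A subsequent draw from $\gamma^\psi_{y,t}$ has law $\gamma^\psi_{0,1}$, which is within $O(n^{-8})$ of $\pi$.

At the final scale $t=s_J^2$, the Gaussian LSI gives
$$\mathrm{KL}(\gamma^\psi_{y,t}\|\gamma_{y,t})\le\tfrac12t\|\psi\|_1^2\le Cns_J\le Cn^{-39}.$$
So the last Gaussian draw causes an error $o(\delta)$.

It remains to show that each stage of the algorithm is within $C\delta/r$ of $\mathcal K_t$ in total variation, on average over an input with the exact law. The errors of the $2J=o(r)$ stages then add up to $o(\delta)$.

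*Step 2: an ideal inner chain.* Fix $y$, and put
$$\nu=\gamma^{\tilde\psi}_{y,t},\qquad Q(x,dz)=\prod_{i,k}\gamma^{\psi^{w_i}}_{x,is}(dz_{ik}).$$
The kernel $Q$ has the form required in Lemma 3.3, with
$$\zeta(z)=\sum_{i,k}\frac{z_{ik}}{is},\qquad\Lambda(x)=M\sum_i\Big(\frac{|x|^2}{2is}+W_{is}\psi^{w_i}(x)\Big).$$
By Proposition 4.2(c), we may take $L=2/h$ and $\kappa=e^2t$.

Run the Gibbs sampler of Lemma 3.3 from $x_0\sim\gamma_{y,t}$. Its initial relative entropy is at most $n/50$. After $T\ge rt/h$ steps this has fallen to at most $ne^{-r/16}$. So the law of $x_T$ is negligibly far from $\nu$.

If $x\sim\nu$, then the Brownian bridge draw that ends the stage has law $\gamma_{y,t/2}^{W_{t/2}\tilde\psi}$. By Lemma 6.1, this is negligibly far from $\mathcal K_t(y,\cdot)$.

We also need to locate the ideal chain. The bound $\gamma_{y,t}\le e^{n/50}\nu$ is preserved by the chain. Moreover $\nu\le e^{n/50}\gamma_{y,t}$, and the law of $y$ is at most $e^{n/50}\gamma_{0,1-t}$. After averaging over $y$, every $x_l$ therefore has law at most $e^{3n/50}\gamma$. In particular $\mathbb P(x_l\notin K_2)\le e^{-cn}$.

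*Step 3: comparison with the algorithm.* Completing the square shows that the ideal conditional law of $x$ given $z$ is $\gamma^{-R}_{\bar z,h}$. Consider the intermediate chain that draws $z$ from $Q$ but redraws $x$ from $\gamma_{\bar z,h}$. Use the chain rule for relative entropy, the Gaussian LSI and Lemma 6.2. The relative entropy of the ideal path with respect to the intermediate path is at most
$$\frac h2\sum_{l=1}^T\mathbb E|\nabla R(x_l)|^2\le\frac{Th}2\Big(\frac{Cr^{15}n}{sM^2}+n^Ce^{-cn}\Big)\le\frac{Cr^{20}n}{M^2}\le\frac{C\delta^2}{r^2}.$$
Here we used $Th\le2rt$ and $t/s=r^4$. By Pinsker's inequality, the two paths are within $C\delta/r$ in total variation. In particular, the centres in the intermediate chain stay in $K_2$ except with probability $C\delta/r$.

While they stay in $K_2$, Lemma 6.3 couples the intermediate chain to the algorithm, with error $O(rn^{-8})$ for each call of Draw. There are at most $n^4/r$ calls, so these errors total $O(n^{-4})$. The stage is thus within $C\delta/r$ of $\mathcal K_t$, as required. ∎

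## 7 Discussion

### 7.1 Why the exponent $1/H$ disappears

A Metropolis–Hastings move has to be accepted by all scales of the field at once. The finest scales then limit its variance to order $n^{-1/H}$. Proposition 4.2(b) shows that these scales have almost no influence on where the target places its mass at coarser scales. The replica sampler ignores them until their turn comes, and there are only $O(H^{-1}\log n)$ scales to visit.

Within a stage, the relative entropy error is of order $n/M^2$ and the cost is of order $M^2$, both up to logarithmic factors. This is why $M\approx\sqrt n$ replicas suffice, and why the total cost is nearly linear.

### 7.2 Further work and open questions

(a) The constant $\beta_0(H)$ is small and not explicit. Our bounds hold for all centres $y$. Results for smooth spin glasses suggest that restricting to typical centres should give a larger range of temperatures.

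(b) The logarithmic factor in Theorem 2.3 is far too large for practical use, and the dependence on $\delta$ is polynomial. We do not know whether $O(n)$ evaluations suffice, or whether an exact version has nearly the same cost.

(c) Theorem 2.1 identifies the optimal jump distance and gives a lower bound on relaxation times. We have not proved a matching upper bound on the mixing time of RWM, nor a scaling limit for it.

(d) The proof of Lemma 3.2 uses third derivatives of size $n^{-1/2}$. Non-Gaussian product reference measures do not have this property, and would need a further argument.

## References

- Baldassi, C., Borgs, C., Chayes, J. T., Ingrosso, A., Lucibello, C., Saglietti, L. and Zecchina, R. (2016). Unreasonable effectiveness of learning neural networks: from accessible states and robust ensembles to basic algorithmic schemes. *Proc. Natl. Acad. Sci. USA* 113.
- Bauerschmidt, R. and Bodineau, T. (2021). Log-Sobolev inequality for the continuum sine-Gordon model. *Comm. Pure Appl. Math.* 74.
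- Chen, Y., Chewi, S., Salim, A. and Wibisono, A. (2022). Improved analysis for a proximal algorithm for sampling. *COLT*.
- Comets, F. and Neveu, J. (1995). The Sherrington–Kirkpatrick model of spin glasses and stochastic calculus: the high temperature case. *Comm. Math. Phys.* 166.
- Della Noce, A. and Vaes, U. (2026). Analysis of a zeroth-order multiscale sampler: strong convergence, convergence of ergodic averages and weak convergence. arXiv:2610.17037.
- El Alaoui, A., Montanari, A. and Sellke, M. (2023). Sampling from mean-field Gibbs measures via diffusion processes. arXiv:2310.08912.
- Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* 23.
- Fyodorov, Y. V. and Sommers, H.-J. (2007). Classical particle in a box with random potential: exploiting rotational symmetry of replicated Hamiltonian. *Nuclear Phys. B* 764.
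- Gheissari, R. and Jagannath, A. (2019). On the spectral gap of spherical spin glass dynamics. *Ann. Inst. H. Poincaré Probab. Statist.* 55.
- Gross, L. (1975). Logarithmic Sobolev inequalities. *Amer. J. Math.* 97.
- He, Y. and Zhang, C. (2025). On the query complexity of sampling from non-log-concave distributions. arXiv:2502.06200.
- Holley, R. and Stroock, D. (1987). Logarithmic Sobolev inequalities and stochastic Ising models. *J. Stat. Phys.* 46.
- Huang, B., Mohanty, S., Rajaraman, A. and Wu, D. X. (2024). Weak Poincaré inequalities, simulated annealing, and sampling from spherical spin glasses. arXiv:2411.09075.
- Huang, B., Montanari, A. and Pham, H. T. (2024). Sampling from spherical spin glasses in total variation via algorithmic stochastic localization. arXiv:2404.15651.
- Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.
- Lee, H. and Wu, Q. (2024). Sampling from the continuous random energy model in total variation distance. arXiv:2407.00868.
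- Lee, Y. T., Shen, R. and Tian, K. (2021). Structured logconcave sampling with a restricted Gaussian oracle. *COLT*.
- Mézard, M. and Parisi, G. (1991). Replica field theory for random manifolds. *J. Physique I* 1.
- Mikulincer, D. and Shenfeld, Y. (2024). The Brownian transport map. *Probab. Theory Related Fields* 190.
- Plecháč, P. and Simpson, G. (2020). Sampling from rough energy landscapes. *Commun. Math. Sci.* 18. arXiv:1903.09998.
- Power, S. and Vasdekis, G. (2025). Some aspects of robustness in modern Markov chain Monte Carlo. arXiv:2511.21563.
- Roberts, G. O., Gelman, A. and Gilks, W. R. (1997). Weak convergence and optimal scaling of random walk Metropolis algorithms. *Ann. Appl. Probab.* 7.
- *The dimension-free query complexity of exact Gaussian tilting* (2026). arXiv:2612.35381.
- Tierney, L. (1998). A note on Metropolis–Hastings kernels for general state spaces. *Ann. Appl. Probab.* 8.
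- Vogrinc, J. and Kendall, W. S. (2021). Counterexamples for optimal scaling of Metropolis–Hastings chains with rough target densities. *Ann. Appl. Probab.* 31. arXiv:1910.09485.

## A Auxiliary calculus results

The first lemma is a classical inequality of Landau–Kolmogorov type. The second constructs the filter.

**Lemma A.1.** *If $f\in C^3(\mathbb R^n)$ has $\|f\|_0$ and $\|f\|_3$ finite, then $\|f\|_2\le5\|f\|_0^{1/3}\|f\|_3^{2/3}$.*

*Proof.* For a unit vector $e$ and $\varepsilon>0$, a symmetric second difference gives
$$|\partial_e^2f|\le4\|f\|_0\varepsilon^{-2}+\tfrac13\varepsilon\|f\|_3 .$$
Optimise over $\varepsilon$. Since the Hessian is symmetric, its norm is the supremum of $|\partial_e^2f|$ over $e$. ∎

**Lemma A.2.** *Let $r$ be a large integer and $\rho=1-1/r$. Define*
$$F(u)=1-\Big(1-(1-\rho)\sum_{i=1}^{r^2}\rho^{i-1}u^i\Big)^r=\sum_{i=1}^{r^3}a_iu^i .$$
*Then $|a_i|\le2$ for all $i$, and $0\le F\le1$ on $[0,1]$. Moreover $1-F\le2^{-r}$ on $[1-\frac1{4r},1]$.*

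*Proof.* Let $p(u)$ be the expression in the large brackets. Clearly $0\le p\le1$ on $[0,1]$. Summing the geometric series,
$$p(u)=\frac{1-u}{1-\rho u}+\frac{(1-\rho)\rho^{r^2}u^{r^2+1}}{1-\rho u}.$$
For complex $|u|\le1$, the second term has modulus at most $\rho^{r^2}\le e^{-r}$.

On the unit circle, $|1-\rho u|^2=(1-\rho)^2+\rho|1-u|^2$. Hence $|p|^r\le(\rho^{-1/2}+e^{-r})^r\le2$ there, and Cauchy's estimate gives $|a_i|\le2$.

For $u\in[1-\frac1{4r},1]$ we have $p(u)\le r(1-u)+e^{-r}\le\frac12$, which gives the last claim. ∎
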